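\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\dm}{\,\mathrm dm}
\newcommand{\dprec}{\overset{d}{\prec}}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title[Hyperreflexivity and shift-type subspaces]{On hyperreflexivity and
shift-type invariant subspaces of polynomially bounded operators}
\author{Claude}
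\date{Autonomous unpublished manuscript}

\begin{abstract}
Gamal' \cite{gam22} proved that an absolutely continuous polynomially bounded
operator $T$ whose unitary asymptote contains the bilateral shift is reflexive,
and that its shift-type invariant subspaces span the whole space. We strengthen
both results. Let $M$ be the polynomial bound of $T$. Assuming only that the
$H^\infty$-functional calculus of $T$ is bounded below, we prove that $T$ is
hyperreflexive with constant $1+3M^2$. Consequently, all contractions of class
$\mathbb A$ and all subnormal operators are hyperreflexive. Under the assumption
of \cite{gam22}, we reduce the similarity constants of the spanning subspaces to
$O(M)$, which is the sharp order.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a separable complex Hilbert space, and let $T$ belong to the algebra
$\mathcal L(\HH)$ of bounded operators on $\HH$. We write $\Lat T$ for the lattice
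of closed invariant subspaces of $T$, and $\Alg T$ for the weakly closed unital
algebra generated by $T$. For $A\in\mathcal L(\HH)$ set
$$\alpha_T(A)=\sup\{\|P_{\mathcal M^\perp}A|_{\mathcal M}\| :
\mathcal M\in\Lat T\},$$
where $P_{\mathcal M^\perp}$ is the orthogonal projection, and set
$\Alg\Lat T=\{A:\alpha_T(A)=0\}$. \emph{Reflexivity} of $T$ means that
$\Alg\Lat T=\Alg T$. The operator $T$ is \emph{hyperreflexive with constant $C$} if
$$\dist(A,\Alg T)\le C\alpha_T(A)\quad\text{for every }A\in\mathcal L(\HH).$$
Hyperreflexive algebras are defined in the same way. The invariant subspace
generated by a vector $x$ is $\mathcal E_T(x)$, and the \emph{multiplicity} $\mu_T$
is the least number of such subspaces needed to span $\HH$.

Function spaces on the unit circle $\TT$ are taken with respect to normalized
Lebesgue measure $m$, and $\chi(\zeta)=\zeta$. Multiplication by $\chi$ is denoted
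by $S$ on $H^2$ and by $U_\TT$ on $L^2$. A subspace $\mathcal M\in\Lat T$ is
\emph{shift-type} if $T|_{\mathcal M}$ is similar to $S$. The notation $T\dprec R$
means that $ZT=RZ$ for some bounded $Z$ with dense range. For instance,
$S\dprec U_\TT$: multiply by a bounded positive function with nonintegrable
logarithm.

The operator $T$ is \emph{polynomially bounded} if $\|p(T)\|\le M\|p\|_\infty$ for
all polynomials $p$. The letter $M$ always stands for the best constant here, the
\emph{polynomial bound} of $T$. Such an operator is similar to $T_a\oplus V$, where
$V$ is a singular unitary operator and $T_a$ is \emph{absolutely continuous (a.c.)},
that is, has a weak-$*$ continuous $H^\infty$-functional calculus; see \cite{ker16}.
Our main assumption on an a.c.\ operator $T$ is that, for some $c_0>0$,
\begin{equation}\label{below}
\|\varphi(T)\|\ge c_0\|\varphi\|_\infty\quad\text{for every }\varphi\in H^\infty.
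\end{equation}
Passing to powers of $\varphi$, we see that the spectral radius of $\varphi(T)$ then
equals $\|\varphi\|_\infty$. The a.c.\ contractions satisfying \eqref{below} form the
\emph{class $\mathbb A$}.

The assumption $T\dprec U_\TT$ of \cite{gam22} implies \eqref{below}. Indeed, the
inequalities $\|\varphi^nZx\|_2\le\|Z\|\|\varphi(T)\|^n\|x\|$ show that every $Zx$
vanishes on $\{|\varphi|>\|\varphi(T)\|\}$, so this set is null. The converse fails,
for example, for the Bergman shift.

In Sec.~2 we derive a factorization theorem from \eqref{below}. In Sec.~3 we use it
to prove the main result, Theorem~\ref{thmmain}: condition \eqref{below} implies
hyperreflexivity with constant $1+3M^2$. Shift-type subspaces are treated in Sec.~4,
which is independent of Secs.~2 and~3. The examples in Sec.~5 show the limits of
these results.

We need the following consequence of a theorem of Bourgain. It is stated in this
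form in \cite[Sec.~2]{gam19}.

\begin{lemma}[\cite{bour}, \cite{bercpr}]\label{lembour}
There is a universal constant $K$ with the following property. Suppose that $T$ is an
a.c.\ polynomially bounded operator and $x\in\HH$. Then there exists $0\le w\in L^1$
such that $\|w\|_1\le K^2M^2\|x\|^2$ and
$$\|\varphi(T)x\|^2\le\int|\varphi|^2w\dm\quad\text{for every }\varphi\in H^\infty.$$
\end{lemma}

Applied to $T^*$, the lemma gives the same statement for $\varphi(T)^*x$.

Fix a Banach limit $\Lim$ and an infinite-dimensional separable Hilbert space
$\mathcal F$, with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. If
$T$ is a.c., then so are the unitary asymptotes of $T$ and $T^*$; see \cite{ker89},
\cite{ker16}. Hence there are $X,X_*\colon\HH\to L^2(\TT,\mathcal F)$ such that
\begin{align*}
X\varphi(T)x&=\varphi Xx, & \|Xx\|^2&=\Lim_n\|T^nx\|^2,\\
X_*\varphi(T)^*x&=\overline\varphi X_*x, & \|X_*x\|^2&=\Lim_n\|T^{*n}x\|^2
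\end{align*}
for $\varphi\in H^\infty$ and $x\in\HH$. Since $\|T^n\|\le M$, we have
$\|X\|,\|X_*\|\le M$ and
\begin{equation}\label{limsup}
\limsup_n\|T^nx\|\le M\|Xx\|,\qquad \limsup_n\|T^{*n}x\|\le M\|X_*x\|.
\end{equation}
Let $\omega$ be the smallest set (up to null sets) outside which all the functions
$Xx$ vanish. Define $\omega_*$ in the same way from $X_*$, and set
$\omega_0=\TT\setminus(\omega\cup\omega_*)$.

\begin{lemma}\label{leme}
There exists $e\in\HH$ such that $Xe\ne0$ a.e.\ on $\omega$.
\end{lemma}

\begin{proof}
For measurable $f$ and $g$ and all but countably many $t\in\mathbb C$,
\begin{equation}\label{generic}
f+tg\ne0\quad\text{a.e.\ on }\{f\ne0\}\cup\{g\ne0\},
\end{equation}
because the exceptional sets for different $t$ are disjoint. Therefore the open sets
$\{x: m(\omega\cap\{Xx=0\})<1/n\}$ are dense in $\HH$. Apply Baire's theorem.
\end{proof}

\section{Factorization}

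In this section $T$ is an a.c.\ polynomially bounded operator satisfying
\eqref{below}. Let $Q=L^1/H^1_0$ be the predual of $H^\infty$. For $\ell\in L^1$ and
$x,y\in\HH$ define elements of $Q$ by
$$[\ell](\varphi)=\int\varphi\ell\dm,\qquad[x\otimes y](\varphi)=(\varphi(T)x,y).$$
Then $\|[x\otimes y]\|\le M\|x\|\|y\|$. Approximation of $\ell$ by trigonometric
polynomials shows that $\|[\chi^n\ell]\|\to0$. Hence
\begin{equation}\label{rl}
\|[T^nx\otimes y]\|\to0\quad\text{for all }x,y\in\HH.
\end{equation}

For contractions of class $\mathbb A$, Bercovici \cite{berc88} and Chevreau
\cite{chev} proved that every element of $Q$ has the form $[x\otimes y]$. From the
theory of dual algebras we borrow successive approximation \cite{brown}, vanishing
sequences \cite{bfp}, and the separate treatment of $\omega$, $\omega_*$ and
$\omega_0$ \cite{chev}, \cite{cep}. Unitary dilations are not available here. We use
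instead an explicit construction on $\omega\cup\omega_*$ and a variational argument
on $\omega_0$.

Given $A\in\mathcal L(\HH)$ and $\alpha\ge0$, set
\begin{equation}\label{defd}
D(x,y)=\re(Ax,y)-\frac\alpha2(\|x\|^2+\|y\|^2).
\end{equation}

\begin{lemma}\label{lemomega}
For every $A\in\mathcal L(\HH)$ there exists $\psi\in L^\infty$ with
$\|\psi\|_\infty\le M\|A\|$ and with the following property. Suppose that
$\alpha\ge0$, $x,y\in\HH$, $\sigma\subset\omega$, and $\ell\in L^1(\sigma)$. Set
$\rho=\mathbf 1_\sigma(|Xx|^2+M|\ell|)^{1/2}$. Then there is a sequence $(x_j,y_j)$
such that
\begin{enumerate}[\upshape (i)]
\item $[x_j\otimes y_j]\to[x\otimes y]-[\ell]$;
\item $\limsup_j(\|x_j-x\|+\|y_j-y\|)\le(M+2)\|\rho\|_2$;
\item $\liminf_jD(x_j,y_j)\ge D(x,y)-\re\int\psi\ell\dm
-\alpha\int_\sigma\bigl(M|\ell|+\frac12|Xx|^2\bigr)\dm$;
\item $X_*y_j=X_*y$ a.e.\ on $\TT\setminus\sigma$.
\end{enumerate}
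Statements {\upshape(i)--(iii)} also hold for $\sigma\subset\omega_*$, with another
function $\psi_*$ in place of $\psi$ and with $X_*y$ in place of $Xx$.
\end{lemma}

\begin{proof}
Define $B\colon\HH\to L^2(\TT,\mathcal F)$ by
$(Bz,k)=\Lim_n(\overline\chi^nXAT^nz,k)$. Then $BT=\chi B$, so
$B\varphi(T)=\varphi B$ for $\varphi\in H^\infty$. Also $\|Bz\|\le M\|A\|\|Xz\|$. Let
$e$ be from Lemma~\ref{leme}. Taking $z=\varphi(T)e$ with outer functions $\varphi$,
we obtain $|Be|\le M\|A\||Xe|$ a.e. Set
$$\eta=Xe/|Xe|,\qquad\psi=\langle Be,\eta\rangle/|Xe|\qquad\text{on }\omega,$$
and extend both functions by zero.

Fix $j\ge1$. Set $\sigma_j=\{\ell\ne0\}\cap\{|Xe|/j\le\rho\le j|Xe|\}$; these sets
increase to $\{\ell\neq0\}$. Let $g$ be an outer function with $|g|=\rho/|Xe|$ on
$\sigma_j$ and $|g|=1/j$ elsewhere. Set
$$a=g(T)e,\qquad b=\langle Xa,\eta\rangle=g|Xe|,\qquad c=\langle Xx,\eta\rangle.$$
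Then $\|Xa\|^2\le\|\rho\|_2^2+\|Xe\|^2/j^2$, and $|b|^2-|c|^2\ge M|\ell|>0$ on
$\sigma_j$. For $n\ge0$ and $\lambda\in\TT$ set
$$h=\frac{\mathbf 1_{\sigma_j}\ell}{c+\lambda\chi^nb},\qquad
u=\lambda T^na,\qquad v=-X^*(\overline h\eta).$$
We have $(z,v)=-\int h\langle Xz,\eta\rangle\dm$ for $z\in\HH$. Therefore
\begin{equation}\label{exact}
[(x+u)\otimes(y+v)]=[x\otimes y]-[\mathbf 1_{\sigma_j}\ell]+\lambda[T^na\otimes y].
\end{equation}
On $\sigma_j$ we have $|h|\le(|b|+|c|)/M\le2\rho/M$, so $\|v\|\le2\|\rho\|_2$. The
operator $X_*X^*$ commutes with multiplication by $\overline\chi$, and hence with
multiplication by $\mathbf 1_\sigma$. Thus $X_*v=0$ outside $\sigma$.

Let $\EE$ denote the mean over $\lambda\in\TT$. Expanding $h$ in a geometric series
in $\overline\lambda$, we find that on $\sigma_j$
$$\EE h=0,\qquad\EE(\lambda h)=\frac{\overline\chi^n\ell}{b},\qquad
\EE|h|^2=\frac{|\ell|^2}{|b|^2-|c|^2}\le\frac{|\ell|}{M}.$$
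Consequently $\EE u=\EE v=0$, $\EE\|v\|^2\le M\|\ell\|_1$, and, since $Ba=gBe$,
$$\Lim_n\EE(Au,v)=-\int_{\sigma_j}\frac\ell b\langle Ba,\eta\rangle\dm
=-\int_{\sigma_j}\psi\ell\dm.$$
As $\Lim_n\|u\|^2=\|Xa\|^2$, it follows that
$$\Lim_n\EE D(x+u,y+v)\ge D(x,y)-\re\int_{\sigma_j}\psi\ell\dm
-\frac\alpha2\bigl(\|Xa\|^2+M\|\ell\|_1\bigr).$$
So there are arbitrarily large $n$ such that, for some $\lambda$, the number
$D(x+u,y+v)$ exceeds the right side minus $1/j$. By \eqref{limsup} and \eqref{rl} we
may also require $\|u\|\le M\|Xa\|+1/j$ and $\|[T^na\otimes y]\|\le1/j$. In view of
\eqref{exact}, the pairs $(x_j,y_j)=(x+u,y+v)$ satisfy (i)--(iv).

For the last assertion, apply this result to $T^*$, $A^*$, the pair $(y,x)$, and the
function $\overline{\ell(\overline\zeta)}$.
\end{proof}

For $1\le w\in L^1$ and $L\in Q$ set
$$\|L\|_{(w)}=\sup\Bigl\{|L(\varphi)|:\varphi\in H^\infty,\
\int|\varphi|^2w\dm\le1\Bigr\}.$$
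This is a Hilbertian norm on the subspace where it is finite, and
\begin{equation}\label{norms}
\|w\|_1^{-1/2}\|L\|\le\|L\|_{(w)}\le\|L\|_{(1)}.
\end{equation}

\begin{lemma}\label{lemtest}
Suppose that $f\in H^\infty$, $c>0$, and $E=\omega_0\cap\{|f|>c\}$ has positive
measure. Then for every finite set $F\subset\HH$ and every $\varepsilon>0$ there
exist $u,v$ in the closed unit ball of $\HH$ such that $(f(T)u,v)>c/M$ and
$$\|[u\otimes z]\|_{(1)}\le\varepsilon,\qquad\|[z\otimes v]\|_{(1)}\le\varepsilon
\qquad(z\in F).$$
\end{lemma}

\begin{proof}
Let $h$ be outer, with $|h|=1$ on $E$ and $|h|=\delta<1$ elsewhere, and let
$g_0=\chi^nh$. The functions $Xz$ and $X_*z$ vanish on $E$. By \eqref{limsup}, taking
$\delta$ small and then $n$ large makes all the vectors $g_0(T)z$ and $g_0(T)^*z$,
$z\in F$, as small as we wish. Let $w$ be the sum of the weights which
Lemma~\ref{lembour} and its adjoint version assign to these vectors. We may assume
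that $\|w\|_1<\varepsilon^2m(E)$. Multiply $g_0$ by an outer function of modulus
$\min(1,\varepsilon w^{-1/2})$, and call the product $g$. Then $\|g\|_\infty\le1$,
$|g|=1$ on a subset of $E$ of positive measure, and
$$\|(\varphi g)(T)z\|\le\varepsilon\|\varphi\|_2,\qquad
\|(\varphi g)(T)^*z\|\le\varepsilon\|\varphi\|_2\qquad(\varphi\in H^\infty,\ z\in F).$$

By \eqref{below}, $B=(fg)(T)$ has spectral radius $\|fg\|_\infty>c$. So $B$ has an
approximate eigenvalue of modulus greater than $c$. Hence there is a unit vector $a$
such that $\|Ba\|>c$ and $u=Ba/\|Ba\|$ satisfies $|(Bu,u)|>c$. Set $v=g(T)^*u/M$.
Then $|(f(T)u,v)|>c/M$, and for $z\in F$
\begin{align*}
|(\varphi(T)u,z)|&\le c^{-1}|(f(T)a,(\varphi g)(T)^*z)|
\le c^{-1}\|f(T)\|\,\varepsilon\|\varphi\|_2,\\
|(\varphi(T)z,v)|&\le\|(\varphi g)(T)z\|\le\varepsilon\|\varphi\|_2.
\end{align*}
To finish, rotate $v$ and rename $\varepsilon$.
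\end{proof}

Call a bounded sequence $(u_n,v_n)$ \emph{vanishing} if
$\|[u_n\otimes z]\|+\|[z\otimes v_n]\|\to0$ for every $z\in\HH$. In this case $u_n$
and $v_n$ tend weakly to zero.

\begin{proposition}\label{propvan}
Suppose that $\ell\in L^1(\omega_0)$. Then there is a vanishing sequence such that
$[u_n\otimes v_n]\to[\ell]$ and
$\limsup_n\frac12(\|u_n\|^2+\|v_n\|^2)\le M\|\ell\|_1$.
\end{proposition}

\begin{proof}
Fix a finite set $F\subset\HH$. By Lemma~\ref{lembour} there is $1\le w\in L^1$ such
that $\|[u\otimes z]\|_{(w)}\le\|u\|$ and $\|[z\otimes v]\|_{(w)}\le\|v\|$ for all
$u,v\in\HH$ and $z\in F$. Let $R\ge1$. Define a continuous quadratic form on
$\HH\oplus\HH$ by
$$\Phi(u,v)=\tfrac12(\|u\|^2+\|v\|^2)
+R\sum_{z\in F}\bigl(\|[u\otimes z]\|_{(w)}^2+\|[z\otimes v]\|_{(w)}^2\bigr).$$
For $L\in Q$ set
$$N(L)=\max\{\re L(f)-R^{-2}\|f\|_2^2 : f\in H^\infty,\ \|f\|_\infty\le R\}.$$
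The maximum exists by weak-$*$ compactness. The function $N$ is Lipschitz, and
$N(L)\ge\max(0,R\|L\|-1)$.

Let $f$ and $g$ be maximizers for $L$ and $L-L'$, respectively. The expression being
maximized is quadratic and the constraint is convex, so
$$N(L-L')\le N(L)-\re L'(g)-R^{-2}\|g-f\|_2^2.$$
Hence, as $\|L'\|\to0$, the uniformly bounded functions $g$ tend to $f$ in $L^2$, and
therefore weak-$*$. Take $L'=sL_1+tL_2$, where $s,t$ are real, $L_1,L_2\in Q$ are
fixed, and $\|L_1\|_{(1)}<\infty$. Using $|L_1(g-f)|\le\|L_1\|_{(1)}\|g-f\|_2$, we
obtain, as $(s,t)\to0$,
\begin{equation}\label{taylor}
N(L-sL_1-tL_2)\le N(L)-\re(sL_1+tL_2)(f)+\tfrac14s^2R^2\|L_1\|_{(1)}^2+o(t).
\end{equation}

For $\xi=(u,v)$ set $\Psi(\xi)=N([\ell]-[u\otimes v])+\Phi(\xi)$. Stegall's
variational principle \cite{steg} says that a continuous function which is bounded
below on a closed ball of a Hilbert space attains its minimum there after addition of
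a suitable real-linear functional of arbitrarily small norm. Apply it on a large
ball. Since $\Psi(\xi)\ge\|\xi\|^2/2$, we get $\Lambda$ with $\|\Lambda\|\le1/R$ such
that $\Psi+\Lambda$ has a global minimum, say at $\xi_0=(u_0,v_0)$. From now on
$L=[\ell]-[u_0\otimes v_0]$, and $f$ is the maximizer for $L$.

We claim that $|f|\le M$ a.e.\ on $\omega_0$. Otherwise Lemma~\ref{lemtest} applies
with some $c>M$ and with the set $F\cup\{u_0,v_0\}$. Let $u,v$ be the resulting
vectors. Evaluate $\Psi+\Lambda$ at the two points $\xi_0\pm s(u,v)$ and take the
mean. The terms linear in $s$ cancel. By \eqref{taylor} with
$L_1=[u\otimes v_0]+[u_0\otimes v]$, $L_2=[u\otimes v]$ and $t=s^2$,
$$0\le s^2\bigl(\Phi(u,v)-(f(T)u,v)+R^2\varepsilon^2\bigr)+o(s^2).$$
With \eqref{norms} this gives
$c/M\le1+(2R\operatorname{card}F+R^2)\varepsilon^2$, which is false for small
$\varepsilon$. The claim is proved.

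Next evaluate $\Psi+\Lambda$ at $(1+s)\xi_0$. Use \eqref{taylor} with $L_1=0$,
$L_2=[u_0\otimes v_0]$ and $t=2s+s^2$. Since $s$ may have either sign,
$$\Phi(\xi_0)-\re(f(T)u_0,v_0)=-\tfrac12\Lambda(\xi_0).$$
Therefore
$$\tfrac12\|\xi_0\|^2\le\Psi(\xi_0)\le\re\int f\ell\dm-\tfrac12\Lambda(\xi_0)
\le M\|\ell\|_1+\frac{\|\xi_0\|}{2R}.$$
Let $R\to\infty$, with $F$ and $w$ fixed. Then $\xi_0$ stays bounded and
$\limsup\Psi(\xi_0)\le M\|\ell\|_1$. By the lower bound for $N$, $\|L\|\to0$. By the
definition of $\Phi$ and \eqref{norms}, $\|[u_0\otimes z]\|+\|[z\otimes v_0]\|\to0$
for $z\in F$. Finally, let $F$ run through the initial segments of a dense sequence
in $\HH$.
\end{proof}

\begin{theorem}\label{thmfact}
Suppose that $T$ is an a.c.\ polynomially bounded operator satisfying \eqref{below},
and $L\in Q$.
\begin{enumerate}[\upshape (a)]
\item For all $x,y\in\HH$ there exist $x',y'\in\HH$ such that $[x'\otimes y']=L$ and
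$$\|x'-x\|+\|y'-y\|\le C_M\|L-[x\otimes y]\|^{1/2},$$
where $C_M$ depends only on $M$.
\item For every $\varepsilon>0$ there exist $x,y\in\HH$ such that $[x\otimes y]=L$
and $\|x\|\|y\|\le M\|L\|+\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\delta=\|L-[x\otimes y]\|>0$. Write $[x\otimes y]-L=[\ell]$ with
$\|\ell\|_1\le2\delta$. We subtract $[\ell]$ from $[x\otimes y]$ piece by piece. Set
$\tau=\{|Xx|^2>M|\ell|\}\subset\omega$ and $k=\mathbf 1_\tau\overline\ell Xx/|Xx|^2$.
Then $[x\otimes X^*k]=[\mathbf 1_\tau\ell]$ and $\|X^*k\|^2\le M\|\ell\|_1$. So
replacing $y$ by $y-X^*k$ removes the part of $\ell$ on $\tau$.
Lemma~\ref{lemomega}(i),(ii) with $\sigma=\omega\setminus\tau$ removes the part on
$\sigma$ with an arbitrarily small error; here $\rho^2\le2M|\ell|$. The two symmetric
steps, applied to the new pair, remove the part on $\omega_*\setminus\omega$. The
part on $\omega_0$ is removed by adding $(u_n,-v_n)$, where $(u_n,v_n)$ is from
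Proposition~\ref{propvan} and $n$ is large.

We obtain a pair $(x_1,y_1)$ with $\|L-[x_1\otimes y_1]\|\le\delta/4$ and
$\|x_1-x\|+\|y_1-y\|\le\frac12C_M\delta^{1/2}$, for a suitable $C_M$. Iterate this
step and pass to the limit.

(b) Write $L=-[\ell]$ with $\|\ell\|_1$ close to $\|L\|$. Take $A=0$ and $\alpha=1$,
so that $\psi=\psi_*=0$. Starting from $(0,0)$, apply Lemma~\ref{lemomega} on
$\omega$, then on $\omega_*\setminus\omega$, and then Proposition~\ref{propvan} on
$\omega_0$. At the first step $Xx=0$. At the second step $X_*y=0$ on
$\omega_*\setminus\omega$, by (iv). Hence, by (iii), we get pairs with $[x\otimes y]$
arbitrarily close to $L$ and
$\frac12(\|x\|^2+\|y\|^2)\le M\|\ell\|_1+\varepsilon/2$. Now apply (a).
\end{proof}

\section{Hyperreflexivity}

Contractions of class $\mathbb A$ are reflexive by the theorem of Brown and Chevreau
\cite{bc} (see also \cite{gad}), and subnormal operators are reflexive by \cite{ot}.
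R\'ejasse \cite{rej} proved that a polynomially bounded operator whose spectrum
contains $\TT$ is reflexive provided it has no nontrivial hyperinvariant subspace.
Reflexivity of polynomially bounded $T$ with $T\dprec U_\TT$ is
\cite[Theorems 2.4 and 2.5]{gam22}.

Davidson \cite{dav} proved that $S$ is hyperreflexive with constant $19$. This
constant was lowered in \cite{kp}, where quasinormal operators are also covered.
Bercovici \cite{berc98} obtained hyperreflexivity when \emph{all} elements of the
predual are approximately factored by vanishing sequences. His idea is used below on
$\omega_0$. On the rest of the circle such sequences need not exist, as $U_\TT$
shows, and Lemma~\ref{lemomega} replaces them.

\begin{theorem}\label{thmmain}
Suppose that $T\in\mathcal L(\HH)$ is an a.c.\ polynomially bounded operator with
polynomial bound $M$ which satisfies \eqref{below}. Then for every
$A\in\mathcal L(\HH)$ there exists $\varphi\in H^\infty$ such that
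$$\|A-\varphi(T)\|\le(1+3M^2)\,\alpha_T(A).$$
Consequently, $\Alg\Lat T=\Alg T=\{\varphi(T):\varphi\in H^\infty\}$, and $T$ is
hyperreflexive with constant $1+3M^2$.
\end{theorem}

\begin{proof}
Define $D$ by \eqref{defd} with $\alpha=\alpha_T(A)$. If $[x\otimes y]=0$, then
$y\perp\mathcal E_T(x)$, so $|(Ax,y)|\le\alpha\|x\|\|y\|$. Thus
\begin{equation}\label{step0}
D(x,y)\le0\quad\text{if }[x\otimes y]=0.
\end{equation}
Theorem~\ref{thmfact}(a) has the following consequence, which we call $(*)$. If a
function $G$ is uniformly continuous on bounded subsets of $\HH\oplus\HH$ and
$G(x,y)\le c$ whenever $[x\otimes y]=L$, then $\limsup_jG(x_j,y_j)\le c$ for every
bounded sequence with $[x_j\otimes y_j]\to L$.

For $\ell_0\in L^1(\omega_0)$ set
$$p_0(\ell_0)=\inf\ \liminf_n\Bigl(\re(Au_n,v_n)
+\frac\alpha2(\|u_n\|^2+\|v_n\|^2)\Bigr),$$
where the infimum is over all vanishing sequences with
$[u_n\otimes v_n]\to[\ell_0]$. Applying \eqref{step0} and $(*)$ to $(x+u_n,y-v_n)$,
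we obtain
\begin{equation}\label{step1}
D(x,y)\le p_0(\ell_0)\quad\text{if }[x\otimes y]=[\ell_0].
\end{equation}
Such $x,y$ exist by Theorem~\ref{thmfact}, so $p_0(\ell_0)>-\infty$; also
$p_0(0)=0$. The sequence $(u_n,v_n)$ of Proposition~\ref{propvan} and the sequence
$(u_n,-v_n)$ give
$$p_0(\ell_0)\le M(\|A\|+\alpha)\|\ell_0\|_1,\qquad
p_0(\ell_0)+p_0(-\ell_0)\le2\alpha M\|\ell_0\|_1.$$
The functional $p_0$ is positively homogeneous. It is also subadditive. Indeed, take
vanishing sequences $(u_n,v_n)$ and $(u'_n,v'_n)$ for $\ell_0$ and $\ell_0'$, and
pass to subsequences along which the lower limits are limits. If $k_n$ grows fast
enough, then $(u_n+u'_{k_n},v_n+v'_{k_n})$ is a vanishing sequence for
$\ell_0+\ell_0'$, and all cross terms in the definition of $p_0$ tend to zero.

For $\ell\in L^1$, let $\ell_0$, $\ell_1$, $\ell_2$ be its parts on $\omega_0$,
$\omega_*\setminus\omega$, $\omega$, respectively. With $\psi$ and $\psi_*$ from
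Lemma~\ref{lemomega}, set
$$p(\ell)=p_0(\ell_0)+\re\int(\psi_*\ell_1+\psi\ell_2)\dm
+\alpha M\|\ell_1+\ell_2\|_1.$$
Then $p$ is sublinear, $p(\ell)\le M(\|A\|+\alpha)\|\ell\|_1$, and
\begin{equation}\label{gap}
p(\ell)+p(-\ell)\le2\alpha M\|\ell\|_1.
\end{equation}
Apply Lemma~\ref{lemomega} to $\ell_1$ with $\sigma=\omega_*\setminus\omega$. By
\eqref{step1} and $(*)$,
\begin{equation}\label{step2}
D(x,y)-\frac\alpha2\int_{\omega_*\setminus\omega}|X_*y|^2\dm\le p(\ell_0+\ell_1)
\quad\text{if }[x\otimes y]=[\ell_0+\ell_1].
\end{equation}
Now apply Lemma~\ref{lemomega} to $\ell_2$ with $\sigma=\omega$. By (iv), the
integral in \eqref{step2} is the same for $y_j$ as for $y$. So \eqref{step2} and
$(*)$ give
\begin{equation}\label{step3}
D(x,y)-\frac\alpha2\bigl(\|Xx\|^2+\|X_*y\|^2\bigr)\le p(\ell)
\quad\text{if }[x\otimes y]=[\ell].
\end{equation}

Taking $x=y=0$, we see that $p\ge0$ on $H_0^1$. By the Hahn--Banach theorem, $p$
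dominates a real-linear functional on $L^1$ which vanishes on $H^1_0$. This
functional is bounded, so it has the form $\ell\mapsto\re\int\varphi\ell\dm$ with
$\varphi\in H^\infty$. Let $x,y$ be unit vectors and $[x\otimes y]=[\ell]$. Then
$-\re(\varphi(T)x,y)\le p(-\ell)$. By \eqref{step3} and \eqref{gap},
$$\re\bigl((A-\varphi(T))x,y\bigr)\le\alpha(1+M^2)+p(\ell)+p(-\ell)
\le\alpha\bigl(1+M^2+2M\|\ell\|_1\bigr).$$
The infimum of $\|\ell\|_1$ is $\|[x\otimes y]\|\le M$, and the estimate follows. The
remaining assertions hold because $\varphi(T)\in\Alg T\subset\Alg\Lat T$.
\end{proof}

\begin{remark}
Suppose that $T$ is a.c.\ and its functional calculus is injective. Then
\eqref{below} is necessary, as well as sufficient, for the equality
$\Alg\Lat T=\{\varphi(T):\varphi\in H^\infty\}$. Indeed, this equality forces the
calculus to have closed range.
\end{remark}

\begin{corollary}\label{cormain}
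\begin{enumerate}[\upshape (a)]
\item Every contraction of class $\mathbb A$ is hyperreflexive with constant $4$.
\item A polynomially bounded operator $T$ is hyperreflexive if its a.c.\ part
satisfies \eqref{below}, in particular if $T\dprec U_\TT$.
\item All subnormal operators are hyperreflexive, with a universal constant.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is the case $M=1$ of Theorem~\ref{thmmain}. For (b) and (c) we use two
facts. First, abelian von Neumann algebras are hyperreflexive with a universal
constant \cite{ros}. Second, a finite or countable direct sum of unital algebras
which are hyperreflexive with constant $C$ is hyperreflexive with constant $C+2$. To
see this, let $\alpha$ be computed for $A$ and the direct sum. We have
$\|A-JAJ\|\le2\alpha$ for every $J=\oplus(\pm I)$. Averaging over the signs shows
that $A$ is within $2\alpha$ of its block diagonal part, and each block is within
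$C\alpha$ of the corresponding algebra.

(b) Similarity preserves hyperreflexivity, so let $T=T_a\oplus V$ with $V$ a singular
unitary operator. Then $\Alg V$ is an abelian von Neumann algebra. Moreover,
$\Alg T=\Alg T_a\oplus\Alg V$, and $T\dprec U_\TT$ implies $T_a\dprec U_\TT$; see the
proof of \cite[Theorem 2.5]{gam22}. Apply Theorem~\ref{thmmain} and the two facts.

(c) By the structure theorem of Sarason and Conway--Olin (\cite{sar}, \cite{co}), the
weak-$*$ closed unital algebra generated by a subnormal operator is the direct sum of
an abelian von Neumann algebra and at most countably many images of $H^\infty$ under
isometric weak-$*$ continuous homomorphisms. In each of the latter summands the image
of $\chi$ is a contraction of class $\mathbb A$. Apply (a) and the two facts.
\end{proof}

\begin{remark}
Example~\ref{exalower} shows that the constant in Theorem~\ref{thmmain} must grow at
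least linearly in $M$. We have not determined its exact order between $M$ and $M^2$.
\end{remark}

\section{On the similarity constants of spanning shift-type subspaces}

Suppose that $T$ is a.c.\ and $T\dprec U_\TT$. Shift-type subspaces of $T$ exist by
\cite{ker07} for contractions and by \cite{gam19} in general. According to
\cite[Theorems 2.2 and 3.7]{gam22}, $\HH$ is spanned by $\mu_T+1$ of them with
similarity constants $O(M^4)$ and, when $2\le\mu_T<\infty$, by $\mu_T$ of them with
constants $O(M^5)$. Here we obtain $O(M)$ together with the smaller number.

Denote by $\mathcal I(T)$ the set of all bounded $W\colon H^2\to\HH$ which are
bounded below and satisfy $WS=TW$; the inverse $W^{-1}$ is taken on $WH^2$. We start
from the fact that $\mathcal I(T)\ne\emptyset$ \cite{gam19}. The use of random signs
in the next lemma is related to Tselishchev's rescaling theorem for unconditional
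frames \cite{tsel}. Gluing of outer functions along a partition of $\TT$, which
follows it, is also used in \cite{gam19}.

For $W\in\mathcal I(T)$ let $\mathcal W(W)$ be the set of all $0\le w\in L^1$ for
which there exists $n$ such that
$$\|Wf\|^2\le\int|f|^2w\dm\quad\text{for every }f\in\chi^nH^\infty.$$
This set is nonempty, convex, and stable under addition of nonnegative integrable
functions. Set $\kappa=3K^2M^2$, where $K$ is from Lemma~\ref{lembour}.

\begin{lemma}\label{lemweights}
Suppose that $T$ is an a.c.\ polynomially bounded operator and $T\dprec U_\TT$. Then
there exists $W\in\mathcal I(T)$ such that $\|W^{-1}\|\le1$ and the constant function
$\kappa$ lies in the $L^1$-closure of $\mathcal W(W)$.
\end{lemma}

\begin{proof}
Take any $W\in\mathcal I(T)$. For real $\rho\in L^1$ set
$$s(\rho)=\inf\Bigl\{\sum_i\|Wf_i\|^2 : f_i\in H^2,\ \sum_i|f_i|^2\ge\rho\Bigr\},$$
where the sums are finite. Then $s$ is sublinear, and outer functions show that
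$0\le s(\rho)\le\|W\|^2\|\rho\|_1$. For $0\le\rho\in L^\infty$ set
$t(\rho)=\inf\{\int\rho w\dm:w\in\mathcal W(W)\}$. This functional is concave. We
claim that $t(\rho)\le\kappa s(\rho)$.

Let $\sum_i|f_i|^2\ge\rho$. After adding a small constant function to the family, we
may assume that $\sum_i|f_i|^2$ is bounded away from zero. Let $u=\sum_i\pm f_i$, and
let $\EE$ be the mean over all choices of signs. By Khintchine's inequality,
$r=\EE|u|$ satisfies $3r^2\ge\sum_i|f_i|^2$. Set $h_u=\overline u/(r|u|)$, with
$h_u=0$ where $u=0$. These functions are bounded, and
$$\EE(h_uu)=1,\qquad\rho|h_u|^2\le3.$$
Let $w_u$ be the weight from Lemma~\ref{lembour} for the vector $Wu$. Then
$\EE\|w_u\|_1\le K^2M^2\sum_i\|Wf_i\|^2$. Let $p_u$ be the $n$th Fej\'er mean of
$h_u$, and let $b=\EE(p_uu)$. For $f\in\chi^nH^\infty$ we have $fp_u\in H^\infty$ and
$$Wf=\EE\bigl((fp_u)(T)Wu\bigr)+W\bigl((1-b)f\bigr).$$
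Hence, for every $\delta>0$,
$$(1+\delta)\EE(|p_u|^2w_u)+(1+\delta^{-1})\|W\|^2|1-b|^2\in\mathcal W(W).$$
Integrate against $\rho$, let $n\to\infty$, and then let $\delta\to0$. By dominated
convergence, $t(\rho)\le3\EE\|w_u\|_1\le\kappa\sum_i\|Wf_i\|^2$. The claim follows.

By the sandwich form of the Hahn--Banach theorem, there is a real $d\in L^\infty$
such that $\int\rho d\dm\le s(\rho)$ for real $\rho\in L^1$ and
$t(\rho)\le\kappa\int\rho d\dm$ for $0\le\rho\in L^\infty$. The first inequality
gives $\int|f|^2d\dm\le\|Wf\|^2$ for $f\in H^2$. The second shows that $\kappa d$
lies in the closure of $\mathcal W(W)$. Otherwise some real $\rho\in L^\infty$ would
satisfy $\inf_{w\in\mathcal W(W)}\int\rho w\dm>\kappa\int\rho d\dm$, and such a
$\rho$ must be nonnegative.

Every $w\in\mathcal W(W)$ satisfies $w\ge\|W^{-1}\|^{-2}$, so $d$ is bounded away
from zero. Replace $W$ by $Wh(S)$, where $h$ is outer and $|h|^2=1/d$.
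\end{proof}

\begin{proposition}\label{propshift}
Suppose that $T$ is an a.c.\ polynomially bounded operator and $T\dprec U_\TT$. Then
there exists $Y\in\mathcal I(T)$ such that $\|Y\|\|Y^{-1}\|<2KM$.
\end{proposition}

\begin{proof}
Let $W$ be from Lemma~\ref{lemweights}, and set
$\Delta(f)=\|Wf\|^2-\kappa\|f\|_2^2$. Choose $w_k\in\mathcal W(W)$ with
$\|w_k-\kappa\|_1\le2^{-k}$. Set $w=1+\sum_{k\ge1}k|w_k-\kappa|\in L^1$, and let $h$
be outer with $|h|^2=1/w$. For every $k$ there is $n$ such that
$\Delta(hf)\le\|f\|_2^2/k$ for all $f\in\chi^nH^2$. This subspace has finite
codimension, so
\begin{equation}\label{weak}
\limsup_i\Delta(hf_i)\le0\quad\text{if }f_i\to0\text{ weakly in }H^2.
\end{equation}

For $\theta\in H^\infty$ set $\beta(\theta)=\sup\{\Delta(\theta f):\|f\|_2\le1\}$.
Then
\begin{equation}\label{glue}
\limsup_n\beta(\theta+\chi^ng)\le\beta(\theta)\quad\text{for }\theta,g\in hH^\infty.
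\end{equation}
Indeed, suppose that $n_i\to\infty$, $\|f_i\|_2\le1$, and $f_i\to f$ weakly. The
sequence $r_i=\theta(f_i-f)+\chi^{n_i}gf_i$ is $h$ times a weakly null sequence.
Therefore $\Delta(\theta f+r_i)=\Delta(\theta f)+\Delta(r_i)+o(1)$, and \eqref{glue}
follows from \eqref{weak}.

Fix $0<\varepsilon<1$. For $j\ge1$ let $g_j$ be outer, with $|g_j|=1$ on
$\{j\le w<j+1\}$ and $|g_j|=\varepsilon2^{-j}|h|$ elsewhere. Then $g_j\in hH^\infty$.
Since $\beta(0)=0$, by \eqref{glue} we can choose $n_1,n_2,\dots$ successively so
that $\beta<\varepsilon$ at every partial sum of $\theta=\sum_j\chi^{n_j}g_j$. The
series converges boundedly a.e., so $\theta\in H^\infty$ and
$\beta(\theta)\le\varepsilon$. Moreover,
$1-\varepsilon\le|\theta|\le1+\varepsilon$ a.e. For $Y=W\theta(S)$ we obtain
$$(1-\varepsilon)^2\|f\|_2^2\le\|Yf\|^2
\le\bigl(\kappa(1+\varepsilon)^2+\varepsilon\bigr)\|f\|_2^2.$$
Since $\sqrt\kappa<2KM$, it suffices to take $\varepsilon$ small.
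\end{proof}

\begin{theorem}\label{thmspan}
Suppose that $T\in\mathcal L(\HH)$ is an a.c.\ polynomially bounded operator with
polynomial bound $M$, and $T\dprec U_\TT$. Then there is a family
$\{Y_k\}\subset\mathcal I(T)$ with $\max(2,\mu_T)$ members such that
$$\bigvee_kY_kH^2=\HH\qquad\text{and}\qquad
\|Y_k\|\|Y_k^{-1}\|\le2KM\ \text{ for all }k.$$
\end{theorem}

\begin{proof}
We refine the perturbation argument of \cite{gam22}. Choose $\mu_T$ vectors
$x_1,x_2,\dots$ with $\bigvee_k\mathcal E_T(x_k)=\HH$. For any such choice there are
bounded $W_k\colon H^2\to\mathcal E_T(x_k)$ with dense ranges and $W_kS=TW_k$
\cite[Corollary 1.4]{gam22}. The conclusion of Proposition~\ref{propshift} survives
the addition to $Y$ of an intertwining transformation of small norm. If $\mu_T$ is
$1$ or $\infty$, take $Y$ and all $Y+\varepsilon_kW_k$ with small $\varepsilon_k>0$.

Let $2\le\mu_T<\infty$, and let $Z$ realize the relation $T\dprec U_\TT$. The sets
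$\{Zx_k\ne0\}$ cover $\TT$. By \eqref{generic}, after adding to $x_1$ a linear
combination of the other vectors we have $Zx_1\ne0$ a.e. Multiplying $Z$ by a bounded
positive function with nonintegrable logarithm, we see that
$T|_{\mathcal E_T(x_1)}\dprec U_\TT$. So Proposition~\ref{propshift} gives $Y$ with
range in $\mathcal E_T(x_1)$. For small $\varepsilon>0$ set
$$Y_1=Y+\varepsilon W_2,\quad Y_2=Y_1+\varepsilon W_1,\quad
Y_k=Y_1+\varepsilon W_k\quad(3\le k\le\mu_T).$$
The closed span of their ranges contains $W_1H^2$, hence $\mathcal E_T(x_1)$, and
hence $YH^2$. It therefore contains every $W_kH^2$, so it is $\HH$.
\end{proof}

\begin{remark}
Unless $T$ is similar to $S$, fewer than $\max(2,\mu_T)$ shift-type subspaces cannot
span $\HH$. For a contraction one can start from K\'erchy's theorem \cite{ker07} in
place of Proposition~\ref{propshift}. The same argument then gives constants
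arbitrarily close to $1$, rather than to $2$ as in \cite[Remark 3.8]{gam22}.
\end{remark}

\section{Examples}

The first two examples concern Theorem~\ref{thmmain}, and the last two concern
Theorem~\ref{thmspan}.

\begin{example}\label{exalower}
\emph{The hyperreflexivity constant can be as large as $M/4$.}
Let $M\ge1$. Define $J$ on $\mathbb C^4$ by $Je_1=e_2$, $Je_2=Me_3$, $Je_3=e_4$,
$Je_4=0$. Then $T=U_\TT\oplus J$ has polynomial bound $M$. Set $A=(\cdot,e_1)e_3$.
Every $B\in\Alg T$ satisfies $(Be_1,e_3)=(Be_2,e_4)$, so $\dist(A,\Alg T)\ge1/2$.

Let $x,y$ be unit vectors with $y\perp\mathcal E_T(x)$, and set
$s_{ij}=(x,e_i)(e_j,y)$. Replacing the weight $M$ by $0$ turns $T$ into a
contraction. Hence the equalities $(T^nx,y)=0$, $n=1,2,3$, show that $|s_{23}|$,
$|s_{13}+s_{24}|$ and $|s_{14}|$ are at most $1/M$. Since
$s_{13}^2=s_{13}(s_{13}+s_{24})-s_{23}s_{14}$, we get $|(Ax,y)|=|s_{13}|\le2/M$. Thus
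$\alpha_T(A)\le2/M$.
\end{example}

\begin{example}
\emph{For power bounded $T\dprec U_\TT$ even reflexivity can fail.}
Let $P$ be the orthogonal projection of $H^2$ onto $\bigvee_k\chi^{3^k}$. Foguel's
operator
$$T=\begin{pmatrix}S^*&P\\0&S\end{pmatrix}$$
is power bounded \cite{fog}, and $T\dprec S\dprec U_\TT$. The upper right entry of
$T^n$ is $\sum_{j<n}S^{*(n-1-j)}PS^j$. Fix $d\ge0$, and let $n=2\cdot3^k+1-d$ with
$k\to\infty$. Then $T^n$ tends weakly to
$\left(\begin{smallmatrix}0&G_d\\0&0\end{smallmatrix}\right)$, where
$(G_d\chi^a,\chi^b)$ is $1$ if $a+b=d$ and $0$ otherwise. The number $(G_df,g)$ is
the $d$th Taylor coefficient of $f(z)\overline{g(\overline z)}$. So
$\bigvee_dG_df=H^2$ whenever $f\ne0$. Thus every invariant subspace of $T$ either
contains $H^2\oplus\{0\}$ or is contained in it. Hence $I\oplus0\in\Alg\Lat T$,
although $I\oplus0$ does not commute with $T$.
\end{example}

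\begin{example}
\emph{The bound $2KM$ cannot be replaced by a number less than $M$.}
Let the sequence $\gamma_n$ take the values $1$ and $M$ alternately on intervals
whose lengths tend to infinity. Let $T$ be multiplication by $\chi$ on $H^2$ with the
norm $(\sum_n\gamma_n^2|\widehat f(n)|^2)^{1/2}$. Then $T$ is similar to $S$ and has
polynomial bound $M$. For every $x$ we have
$\limsup_n\|T^nx\|=M\liminf_n\|T^nx\|$. Taking $x=Y1$, we obtain
$\|Y\|\|Y^{-1}\|\ge M$ for every $Y\in\mathcal I(T)$.
\end{example}

Let $S_\infty$ be the shift on $H^2(\mathcal F)$. By \cite{ker07}, a contraction $T$
with $T\dprec\bigoplus_1^\infty U_\TT$ has a restriction similar to $S_\infty$.
Whether this holds for polynomially bounded operators is left open in
\cite[Sec.~1]{gam19}. We answer in the negative, using an operator of Pisier's type.

\begin{example}
\emph{There is no analogue for the shift of infinite multiplicity.}
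Split $\mathbb N$ into consecutive intervals $I_N$ with $N$ elements, $N\ge1$. There
are unitary operators $V_k$ on $\mathbb C^N$, $k\in I_N$, such that
$\|\sum_{k\in I_N}c_kV_k\|\le C\|c\|_{\ell^2}$ with an absolute constant $C$. This is
well known: for independent Haar unitaries and unit vectors $c,\xi,\xi'$, the
probability that $|\sum c_k(V_k\xi,\xi')|>t$ is at most $4e^{-aNt^2}$ with an
absolute $a>0$, and it suffices to test $e^{O(N)}$ triples.

Let $P_N$ be the projection of $\mathcal F=\ell^2$ onto its first $N$ coordinates.
Let $\iota_N\colon\mathbb C^N\to\mathcal F$ be isometries with orthogonal ranges, and
set $C_k=\iota_NV_kP_N$ for $k\in I_N$. Then $\|\sum_kc_kC_k\|\le C\|c\|_{\ell^2}$.
Let $\Gamma=(\Gamma_{i+j})_{i,j\ge0}$, where $\Gamma_{2^k-1}=2^{-k}C_k$ and all other
$\Gamma_n$ are zero. By Pisier's theorem (\cite{pis}; see also \cite{dp}), the last
inequality implies that
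$$T=\begin{pmatrix}S_\infty^*&\Gamma\\0&S_\infty\end{pmatrix}$$
is polynomially bounded. Also $T\dprec S_\infty\dprec\bigoplus_1^\infty U_\TT$.

Suppose that $Yf=Bf\oplus\Theta f$ is bounded and bounded below, and $TY=YS_\infty$.
Then $\Theta$ is multiplication by an analytic function $\sum_l\Theta_l\chi^l$. Since
$$\|YS_\infty^nf\|=\|T^nYf\|\le\|S_\infty^{*n}Bf\|+M\|\Theta f\|,$$
$\Theta$ is bounded below, and we normalize $Y$ so that $\|\Theta f\|\ge\|f\|$. Fix
$d\geq 1$. In the Hilbert--Schmidt norm,
$d\le\sum_l\|\Theta_lP_d\|_{\rm HS}^2<\infty$.

The upper right entry of $T^n$ is $n\Gamma S_\infty^{n-1}$. Hence
$n\Gamma S_\infty^{n-1}\Theta=BS_\infty^n-S_\infty^{*n}B$. Compressing the $(0,0)$
entry of this equality, we get
$$Z_n:=n\sum_l\iota_N^*\Gamma_{n-1+l}\Theta_lP_d=\iota_N^*(B_{0n}-B_{n0})P_d.$$
The row $(\iota_N^*B_{0n})_n$ has rank at most $N$, and the column $(B_{n0}P_d)_n$
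has rank at most $d$. Therefore $\sum_n\|Z_n\|_{\rm HS}^2\le2\|B\|^2(N+d)$.

Now fix $l_0$ and let $N$ be large. For $k\in I_N$ and $0\le l\le l_0$ the indices
$2^k-l$ are distinct, and
$$\|Z_{2^k-l}-(1-l2^{-k})V_kP_N\Theta_lP_d\|_{\rm HS}
\le\sup_{l'\ge2^k}\|\Theta_{l'}P_d\|_{\rm HS}.$$
So $\|Z_{2^k-l}\|_{\rm HS}\to\|\Theta_lP_d\|_{\rm HS}$ as $N\to\infty$, uniformly in
$k\in I_N$. Divide the bound for $\sum_n\|Z_n\|_{\rm HS}^2$ by $N$, let $N\to\infty$,
and then let $l_0\to\infty$. We obtain $d\le2\|B\|^2$ for every $d$, a contradiction.
\end{example}

\begin{thebibliography}{99}

\bibitem{berc88} H. Bercovici, \emph{Factorization theorems and the structure of
operators on Hilbert space}, Ann. of Math. 128 (1988), 399--413.

\bibitem{berc98} H. Bercovici, \emph{Hyper-reflexivity and the factorization of
linear functionals}, J. Funct. Anal. 158 (1998), 242--252.

\bibitem{bfp} H. Bercovici, C. Foias, C. Pearcy, \emph{Dual algebras with
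applications to invariant subspaces and dilation theory}, CBMS 56, Amer. Math. Soc.,
1985.

\bibitem{bercpr} H. Bercovici, B. Prunaru, \emph{Quasiaffine transforms of
polynomially bounded operators}, Arch. Math. 71 (1998), 384--387.

\bibitem{bour} J. Bourgain, \emph{New Banach space properties of the disc algebra and
$H^\infty$}, Acta Math. 152 (1984), 1--48.

\bibitem{brown} S. Brown, \emph{Some invariant subspaces for subnormal operators},
Integral Equations Operator Theory 1 (1978), 310--333.

\bibitem{bc} S. Brown, B. Chevreau, \emph{Toute contraction \`a calcul fonctionnel
isom\'etrique est r\'eflexive}, C. R. Acad. Sci. Paris 307 (1988), 185--188.

\bibitem{chev} B. Chevreau, \emph{Sur les contractions \`a calcul fonctionnel
isom\'etrique. II}, J. Operator Theory 20 (1988), 269--293.

\bibitem{cep} B. Chevreau, G. Exner, C. Pearcy, \emph{Boundary sets for a
contraction}, J. Operator Theory 34 (1995), 347--380.

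\bibitem{co} J. B. Conway, R. F. Olin, \emph{A functional calculus for subnormal
operators. II}, Mem. Amer. Math. Soc. 184 (1977).

\bibitem{dav} K. R. Davidson, \emph{The distance to the analytic Toeplitz operators},
Illinois J. Math. 31 (1987), 265--273.

\bibitem{dp} K. R. Davidson, V. I. Paulsen, \emph{Polynomially bounded operators},
J. Reine Angew. Math. 487 (1997), 153--170.

\bibitem{fog} S. R. Foguel, \emph{A counterexample to a problem of Sz.-Nagy}, Proc.
Amer. Math. Soc. 15 (1964), 788--790.

\bibitem{gad} R. Gadidov, \emph{On the reflexivity theorem of Brown--Chevreau},
J. Operator Theory 32 (1994), 255--272.

\bibitem{gam19} M. F. Gamal', \emph{On existence of shift-type invariant subspaces
for polynomially bounded operators}, arXiv:1812.01419.

\bibitem{gam22} M. F. Gamal', \emph{On polynomially bounded operators with shift-type
invariant subspaces}, J. Operator Theory 87 (2022), 251--270; arXiv:1805.11052 (we
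follow the arXiv numbering).

\bibitem{ker89} L. K\'erchy, \emph{Isometric asymptotes of power bounded operators},
Indiana Univ. Math. J. 38 (1989), 173--188.

\bibitem{ker07} L. K\'erchy, \emph{Shift-type invariant subspaces of contractions},
J. Funct. Anal. 246 (2007), 281--301.

\bibitem{ker16} L. K\'erchy, \emph{Quasianalytic polynomially bounded operators},
arXiv:1503.06691.

\bibitem{kp} K. Kli\'s, M. Ptak, \emph{Quasinormal operators are hyperreflexive},
Banach Center Publ. 67 (2005), 241--244.

\bibitem{ot} R. F. Olin, J. E. Thomson, \emph{Algebras of subnormal operators},
J. Funct. Anal. 37 (1980), 271--301.

\bibitem{pis} G. Pisier, \emph{A polynomially bounded operator on Hilbert space which
is not similar to a contraction}, J. Amer. Math. Soc. 10 (1997), 351--369.

\bibitem{rej} O. R\'ejasse, \emph{Factorization and reflexivity results for
polynomially bounded operators}, J. Operator Theory 60 (2008), 219--238.

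\bibitem{ros} S. Rosenoer, \emph{Distance estimates for von Neumann algebras}, Proc.
Amer. Math. Soc. 86 (1982), 248--252.

\bibitem{sar} D. Sarason, \emph{Weak-star density of polynomials}, J. Reine Angew.
Math. 252 (1972), 1--15.

\bibitem{steg} C. Stegall, \emph{Optimization of functions on certain subsets of
Banach spaces}, Math. Ann. 236 (1978), 171--176.

\bibitem{tsel} A. Tselishchev, \emph{Rescaling of unconditional Schauder frames in
Hilbert spaces and completely bounded maps}, arXiv:2508.02802.

\end{thebibliography}

\end{document}
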